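\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hlf}{{\textstyle\frac{1}{2}}}
\newcommand{\head}[1]{\vskip 7pt\noindent{\sc #1} :}
\newcommand{\done}{\hfill\rule{5pt}{5pt}\vskip 7pt}

\begin{document}

\title[Classification of dispersionless B\"acklund transformations]{Classification of B\"acklund Transformations for Dispersionless Second Order Equations in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nondegenerate B\"acklund transformations $F(\nabla u,\nabla v)=0$ in three independent variables. Each one that is nonlinear in both directions is equivalent to an auto-B\"acklund transformation given by inversion in a five-dimensional commutative algebra. These form 24 families, one of which contains the known transformation for the r-th double modified dispersionless Kadomtsev--Petviashvili equation.
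\end{abstract}

\vskip 30pt

This paper determines all B\"acklund transformations of the form
\begin{equation}
F^1(\nabla u,\nabla v)=0,\qquad F^2(\nabla u,\nabla v)=0,\qquad
\nabla=(\partial_x,\partial_y,\partial_t),
\label{F}
\end{equation}
between nondegenerate second order equations. The guiding example is the r-th double modified dispersionless Kadomtsev--Petviashvili equation
\begin{equation}
u_{yy}=u_{tx}+\left((\kappa+1)\,z_1^2-z_2\right)u_{xx}+\kappa\,z_1\,u_{xy},
\label{mm}
\end{equation}
where $\kappa\notin\{-2,-3/2,-1\}$ and
\begin{eqnarray}
z_1&=&-\frac{u_y}{u_x}-u_x^{\kappa+1},\nonumber\\
z_2&=&\frac{u_t}{u_x}+(\kappa+2)\,u_x^\kappa u_y
+\frac{(\kappa+1)(\kappa+2)}{2\kappa+3}\,u_x^{2\kappa+2}.
\label{z}
\end{eqnarray}
Morozov and Pavlov, \cite{MP10}, found an auto-B\"acklund transformation for Eq.~(\ref{mm}); it can be written as $z(\nabla u)=z(\nabla v)$. Two more systems (\ref{F}) connect Eq.~(\ref{mm}) with other second order equations, see \cite{MP10,M10}. Examples that are linear in each of $u$ and $v$ appear in \cite{Z,FM,MP16}. The integrable systems (\ref{F}) are characterized in \cite{DFKN}, with B\"acklund transformations among the examples. We know of no earlier classification of the B\"acklund transformations (\ref{F}), and we do not assume integrability.

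All functions below are holomorphic, and all statements are local, near a generic point. Put $p=\nabla u$, $q=\nabla v$, $F=(F^1,F^2)$, and let $X\subset\CC^3\times\CC^3$ be the set $F(p,q)=0$. As in \cite{DFKN}, we require the quadratic form
\[
g(\xi)=g^{ij}\xi_i\xi_j=\det(F_p\,\xi,\;F_q\,\xi)
\]
to have rank three on $X$. For a given $u$, Eqs.~(\ref{F}) are two first order equations for $v$, and their Poisson bracket is $\pm g^{ij}u_{ij}$. So their compatibility condition is $g^{ij}u_{ij}=0$. For a given $v$ it is $g^{ij}v_{ij}=0$. System (\ref{F}) is a {\it B\"acklund transformation} if the first condition does not involve $v$ and the second does not involve $u$. This means that on $X$ the conic $g=0$ is a function of $p$ alone, and also of $q$ alone. Then (\ref{F}) is a covering, \cite{KV}, over each of the two equations.

The covering over the equation for $u$ is {\it linear} if the curves $p={\rm const}$ in $X$ are straight lines, and similarly for $v$. Two systems are {\it equivalent} if they are related by a linear change of $x,y,t$, by substitutions $u\mapsto c_1u+l_1$, $v\mapsto c_2v+l_2$ with constants $c_i\ne0$ and linear functions $l_i(x,y,t)$, and possibly by the exchange of $u$ and $v$.

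Let $\cA$ be a quotient of the polynomial ring in one variable by a quintic polynomial, and let $s$ be a linear form on $\cA$ with $s(1)=1$. Call $a\in\cA$ a {\it generator} if $1,a,\dots,a^4$ is a basis, and put $r_\lambda=(\lambda-a)^{-1}$. The {\it M\"obius orbit} of $a$ consists of the generators $ca+c'$ and $c\,r_\lambda+c'$ with $c\ne0$. On the set of generators consider the linear system
\begin{eqnarray}
d^2h(aY_1,Y_2)-d^2h(Y_1,aY_2)=dh(Y_1)\,s(Y_2)-s(Y_1)\,dh(Y_2),\nonumber\\
dh(1)=dh(a)=0,
\label{EPD}
\end{eqnarray}
where $Y_1,Y_2\in\cA$ are arbitrary and $d^2h$ is the Hessian of $h$ at $a$. By Lemma 1 below, its solution space has a basis $1,h_1,h_2,h_3$. The map $h=(h_1,h_2,h_3)$ is invariant under $a\mapsto ca+c'$ and is locally invertible modulo these substitutions. Our main result is the following

\head{theorem} {\it Every B\"acklund transformation (\ref{F}) is equivalent to a system of exactly one of the types I--III, and all systems of these types are B\"acklund transformations.

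\vskip 3pt\noindent
I. Both coverings are linear:
\begin{equation}
\pi_1(\nabla u)=\Phi(\pi_2(\nabla v)).
\label{I}
\end{equation}
Here each $\pi_i$ is a central or a parallel projection of $\CC^3$ onto a plane, and $\Phi$ is any locally invertible map for which $g$ has rank three.

\vskip 3pt\noindent
II. Exactly one covering is linear:
\begin{equation}
\nabla v=h(a),\qquad u_y=m_2\,u_x+w_2,\qquad u_t=m_3\,u_x+w_3.
\label{II}
\end{equation}
Here $\CC e$ is a minimal ideal of $\cA$, the basis is chosen so that $dh_1(e)\ne0$, and $m_j(a)=dh_j(e)/dh_1(e)$. If $s(e)\ne0$, then $w_j=0$. If $s(e)=0$, then $w_j(a)$ is the derivative of $m_j(a)$ at $\epsilon=0$ when $s$ is replaced by $s+\epsilon\dot s$, where $\dot s(1)=0$, $\dot s(e)=1$.

\vskip 3pt\noindent
III. Neither covering is linear:
\begin{equation}
\nabla u=h(a),\qquad \nabla v=h(a^{-1}),
\label{III}
\end{equation}
where $h$ is continued from $a$ to $a^{-1}$ inside the M\"obius orbit of $a$.

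\vskip 3pt\noindent
The isomorphism class of $(\cA,s,\CC e)$ for type II, and of $(\cA,s)$ for type III, is an invariant of the transformation. It determines the transformation up to equivalence and analytic continuation.}
\vskip 7pt

In particular, the symmetry between $u$ and $v$ observed in \cite{MP10} is forced by nonlinearity. Identifying analytic functions with their continuations, we have

\head{corollary 1} {\it If neither covering is linear, then a B\"acklund transformation (\ref{F}) is equivalent to an auto-B\"acklund transformation $\beta(\nabla u)=\beta(\nabla v)$. It acts on the equation $g^{ij}u_{ij}=0$, where $g$ at $\nabla u=h(a)$ is the quadratic form that vanishes on all the vectors $dh(r_\mu)$. These transformations form 24 families, with at most four parameters in each.}
\vskip 7pt

The proof reduces the problem to pseudopotentials of two-component systems of hydrodynamic type, which were studied by Ferapontov and Khusnutdinova, \cite{FK}. Odesskii, \cite{O}, attached a quintic and a quartic polynomial to such a system. He found the pseudopotential when the quintic has simple roots and left the full classification open; his answer is expressed through hypergeometric functions in \cite{OS}. So the case $\cA=\CC^5$ of Lemma 4 is essentially due to these authors. The description of confluence by a commutative algebra comes from \cite{KHT}, see also \cite{KK}, and the twisted cubic in the proof of Lemma 3 comes from \cite{DFKN}. The proofs below do not rely on these works. We begin with two lemmas on system (\ref{EPD}).

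\head{lemma 1} {\it At a given generator $a$, every linear form $\phi$ with $\phi(1)=\phi(a)=0$ is the differential of a solution of (\ref{EPD}), unique up to an additive constant. The solution continues along any path of generators and depends holomorphically on $s$.}

\head{proof} Let $N$ be the characteristic polynomial of multiplication by $a$. Then
\begin{equation}
N(\lambda)\,r_\lambda=\lambda^4+P_1(a)\,\lambda^3+P_2(a)\,\lambda^2+P_3(a)\,\lambda+P_4(a),
\label{res}
\end{equation}
where $P_j$ is monic of degree $j$. Put
\[
H(r_\lambda,r_\mu)=\frac{\phi(r_\lambda)\,s(r_\mu)-s(r_\lambda)\,\phi(r_\mu)}{\lambda-\mu}.
\]
The right-hand side times $N(\lambda)N(\mu)$ is a symmetric polynomial of degree at most three in each variable. By (\ref{res}) it defines a symmetric bilinear form $H$ on $\cA$ with $H(1,\cdot)=0$. Since $a\,r_\lambda=\lambda r_\lambda-1$, it is the only such form for which $dh=\phi$, $d^2h=H$ satisfy (\ref{EPD}). Taking $Y_1=1$ and then $Y_1=a$ gives
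\begin{equation}
H(a,Y)=-\phi(Y),\qquad H(a^2,Y)=-\phi(aY)-s(a)\,\phi(Y).
\label{Ha}
\end{equation}
Hence the equations $\partial_Y\phi=H(\cdot,Y)$ define a connection in the rank three bundle $\phi(1)=\phi(a)=0$. Its parallel sections are closed 1-forms, because $H$ is symmetric. It remains to prove that the connection is flat.

Let $T(Y_1,Y_2;Y_3)$ be the derivative of $H(Y_1,Y_2)$ along $Y_3$ by virtue of these equations. We must show that $\Delta=T(Y_1,Y_2;Y_3)-T(Y_2,Y_3;Y_1)$ is zero. Write $H_{ij}=H(Y_i,Y_j)$, and let $\hat a_i$ be the operator that replaces $Y_i$ by $aY_i$. Differentiating (\ref{EPD}) gives
\begin{eqnarray*}
(\hat a_1-\hat a_2)\,T(Y_1,Y_2;Y_3)&=&H(Y_1,Y_2Y_3)-H(Y_1Y_3,Y_2)\\
&&+H_{13}\,s(Y_2)-H_{23}\,s(Y_1).
\end{eqnarray*}
Use this identity and its cyclic shift to compute $(\hat a_1-\hat a_2)(\hat a_2-\hat a_3)\Delta$. The terms with products $Y_iY_j$ cancel, and we are left with
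\[
(\hat a_1-\hat a_3)H_{13}\,s(Y_2)-(\hat a_2-\hat a_3)H_{23}\,s(Y_1)-(\hat a_1-\hat a_2)H_{12}\,s(Y_3),
\]
which is zero by (\ref{EPD}). Next, $\Delta=0$ if some $Y_i$ equals $1$, since $H(1,\cdot)=0$ and the equations are invariant under $a\mapsto a+c$. Also $\Delta=0$ if $Y_2=a$, since (\ref{Ha}) gives $T(Y_1,a;Y_3)=-2H_{13}$. Evaluating on resolvents therefore yields $(\lambda-\mu)(\mu-\nu)\,\Delta(r_\lambda,r_\mu,r_\nu)=0$. The resolvents span $\cA$, so $\Delta=0$. \done

From now on $\phi=\phi_a$ is the differential of $h=(h_1,h_2,h_3)$ at $a$. It maps $\cA/\langle1,a\rangle$ isomorphically onto $\CC^3$. A prime on a function of $\lambda$ denotes $\partial/\partial\lambda$, and $d$ is taken at fixed $\lambda$.

\head{lemma 2} {\it Let $q=h(r_\lambda)$, continued from $a$ inside its M\"obius orbit, and let $\rho=\exp s(\log(\lambda-a))$. Then
\begin{equation}
q'=-\rho\,\phi(r_\lambda),\qquad dq=\rho\,\phi(r_\lambda\,da).
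\label{dq}
\end{equation}
The conic formed by the directions of the vectors $\phi(r_\mu)$ is constant along M\"obius orbits. So is the direction of $\phi(e)$, for every minimal ideal $\CC e$.}

\head{proof} The curve $a_\epsilon=a\,(1-\epsilon a)^{-1}$ satisfies $\partial_\epsilon a_\epsilon=a_\epsilon^2$. By (\ref{Ha}),
$\partial_\epsilon\phi_{a_\epsilon}(Y)=-\phi_{a_\epsilon}(a_\epsilon Y)-s(a_\epsilon)\,\phi_{a_\epsilon}(Y)$. The solution of this linear equation is
\begin{equation}
\phi_{a_\epsilon}(Y)=\exp s(\log(1-\epsilon a))\cdot\phi_a((1-\epsilon a)\,Y).
\label{flow}
\end{equation}
For $\epsilon=1/\lambda$ we have $a_\epsilon=\lambda^2r_\lambda-\lambda$, so $q=h(a_\epsilon)$. The formula for $dq$ follows from (\ref{flow}), $da_\epsilon=(1-\epsilon a)^{-2}da$ and $s(1)=1$. The formula for $q'$ follows because $q$ depends only on $\lambda-a$. Both persist under continuation in $\lambda$.

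The conic and the direction of $\phi(e)$ are clearly invariant under $a\mapsto ca+c'$. Their invariance under $a\mapsto a_\epsilon$ follows from (\ref{flow}). Indeed, $(1-\epsilon a)e\in\CC e$, and for $\mu_\epsilon=\mu/(1-\epsilon\mu)$ we have, modulo $\langle1,a\rangle$,
\[
(1-\epsilon a)(\mu_\epsilon-a_\epsilon)^{-1}=(1-\epsilon\mu)(1-\epsilon a)^2r_\mu\equiv(1-\epsilon\mu)^3r_\mu.
\]
\done

Next we separate the variables in (\ref{F}). A {\it conic structure} on a surface $Z$ is a family of smooth conics $C_z\subset\mathbb{P}(\CC^3)$ together with isomorphisms $C_z\to\mathbb{P}(T_zZ)$. We write it as
\[
\theta(\mu)=\theta_0+\mu\,\theta_1+\mu^2\theta_2\;\longmapsto\;D(\mu)=D_0+\mu D_1,
\]
where the $\theta_j(z)$ form a basis of $\CC^3$ and $D_0,D_1$ is a frame on $Z$. This description is unique up to rescalings of $\theta$ and $D$ and M\"obius changes of the parameter, all depending on $z$. A submersion $\beta$ from a domain of $\CC^3$ to $Z$ is {\it adapted} if
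\begin{equation}
d\beta(\theta(\mu))=\ell(\mu)\,D(\mu)
\label{ad}
\end{equation}
at each point, for a scalar $\ell(\mu)$. Then $\ell$ is a nonzero polynomial of degree at most one, and its root $\lambda\in\mathbb{P}^1$ gives the kernel $\CC\,\theta(\lambda)$ of $d\beta$. We call $\beta$ {\it straight} if its fibres are straight lines, and {\it curved} otherwise. In the language of \cite{FK,O}, the structure is the two-component system whose simple waves have differentials proportional to $D(\mu)\otimes\theta(\mu)$, and $\beta(\nabla v)=z$ is a pseudopotential for it.

\head{lemma 3} {\it The B\"acklund transformations (\ref{F}) are exactly the systems $\alpha(\nabla u)=\beta(\nabla v)$ in which $\alpha$ and $\beta$ are adapted to the same conic structure and $\ker d\alpha\ne\ker d\beta$. The structure is determined by $X$, and $C_z$ is the conic $g=0$.}

\head{proof} Every matrix of the pencil $\mu F_p+F_q$, including $F_p$, has rank two, since otherwise $g$ would factor. The vector product $\eta(\mu)=\eta_0+\mu\eta_1+\mu^2\eta_2$ of its rows spans its kernel. These kernels sweep out the conic $g=0$, so the $\eta_j$ form a basis. The vectors $(\mu\,\eta(\mu),\eta(\mu))$ are tangent to $X$, and hence $X$ has the frame
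\[
E_0=(0,\eta_0),\quad E_1=(\eta_0,\eta_1),\quad E_2=(\eta_1,\eta_2),\quad E_3=(\eta_2,0).
\]
Let (\ref{F}) be a B\"acklund transformation. Then the cone $g=0$ is constant along $E_0$ and $E_3$. So the derivative $E_0\eta_2$ lies in its tangent plane $\langle\eta_1,\eta_2\rangle$, and likewise $E_3\eta_0\in\langle\eta_0,\eta_1\rangle$. Therefore $[E_0,E_3]=(E_0\eta_2,-E_3\eta_0)$ has no components along $E_1$ and $E_2$, and the distribution $\langle E_0,E_3\rangle$ is integrable.

Let $z:X\to Z$ be the projection onto its space of leaves. Since $E_0$ and $E_3$ span the kernels of $dp$ and $dq$, we have $z=\alpha(p)=\beta(q)$ with submersions $\alpha,\beta$. By dimension, the equation $\alpha(p)=\beta(q)$ defines $X$. The conic depends only on $z$, and
\[
d\alpha(\eta(\mu))=dz(E_1+\mu E_2),\qquad d\beta(\eta(\mu))=\mu\,dz(E_1+\mu E_2).
\]
Thus $d\alpha$ and $d\beta$ induce the same isomorphism $C_z\to\mathbb{P}(T_zZ)$. It depends only on $p$ and also only on $q$, hence only on $z$.

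Conversely, let $\alpha,\beta$ be adapted and have different kernels. At a given point choose the parameter so that their factors in (\ref{ad}) are $1$ and $\mu$. For $\xi=\sum\xi^j\theta_j$ we get $d\alpha(\xi)=\xi^0D_0+\xi^1D_1$ and $d\beta(\xi)=\xi^1D_0+\xi^2D_1$. So $g$ is proportional to $\xi^0\xi^2-(\xi^1)^2$, and its conic is $C_z$. \done

It remains to find the adapted maps. Write $\theta=\theta(\lambda)$. Define a 1-form $\omega$ on $Z$, linear in $\lambda$, by $\omega(D(\mu))=\lambda-\mu$, and put
\[
\Xi=\omega'\,\theta'-\hlf\,\omega\,\theta'',\qquad\mbox{so that}\qquad
\Xi(D(\mu))=\frac{\theta(\mu)-\theta(\lambda)}{\mu-\lambda}.
\]
Let the fibres of $\beta$ be parametrized as $q=q(z,\tau)$, with $q_\tau$ parallel to $\theta(\lambda)$ for a finite $\lambda=\lambda(z,\tau)$. Then (\ref{ad}), with $\ell=(\mu-\lambda)/\rho$, is equivalent to
\begin{equation}
dq\equiv\rho\,\Xi\pmod{\theta},\qquad\rho\ne0,
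\label{crit}
\end{equation}
where $d$ is taken at fixed $\tau$.

We have $d\theta=\sum\gamma_j\theta_j$ with 1-forms $\gamma_j$ of degree at most two in $\lambda$. Define polynomials $Q,R$ and a polynomial 1-form $G$ by
\[
Q\,\omega'-R\,\omega=\gamma_2-2\lambda\gamma_1+\lambda^2\gamma_0,\qquad
G=\gamma_1-\lambda\gamma_0-R\,\omega'.
\]
Passing to the basis $\theta,\theta',\theta''$ and using $\Xi'=\hlf\,\omega'\theta''$, we obtain
\begin{equation}
d\theta=\gamma_0\,\theta+G\,\theta'+R\,\Xi+Q\,\Xi'.
\label{dth}
\end{equation}
The values of $Q\omega'-R\omega$ on $D_1$ and $D_0$ are $R$ and $Q-\lambda R$, so both have degree at most four. Moreover,
\[
(\lambda-\mu)\,G(D(\mu))+Q(\lambda)=\left(\gamma_2-(\lambda+\mu)\gamma_1+\lambda\mu\gamma_0\right)(D(\mu))
\]
has degree at most three in $\lambda$. Hence
\begin{equation}
\deg_\lambda\left(G(D(\mu))+\frac{Q(\lambda)-Q(\mu)}{\lambda-\mu}\right)\le2.
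\label{deg}
\end{equation}

A pair $(\cA,s)$ gives a {\it model} structure as follows. Take a surface of generators $a:Z\to\cA$ transversal to the M\"obius orbits, whose tangent spaces are $\langle1,a,a^2\rangle$, and put
\begin{eqnarray}
\theta(\mu)=-\phi(N(\mu)\,r_\mu),\nonumber\\
da(D(\mu))\equiv N(\mu)\,r_\mu\pmod{\langle1,a,a^2\rangle}.
\label{model}
\end{eqnarray}
By (\ref{res}), $\theta$ is quadratic and $D$ is linear in $\mu$, each with independent coefficients.

\head{lemma 4} {\it
{\rm(a)} A curved adapted map is determined near a point $(z,\lambda)$ by the conic structure, up to $q\mapsto cq+q_0$ with constant $c,q_0$. At such a point $Q\ne0$.

\noindent{\rm(b)} For a model structure, $q=h(r_\lambda)$ defines a curved adapted map wherever $N(\lambda)\ne0$. Moreover, $Q=N$, $R/Q=s(r_\lambda)$ and $da=-G(a)$.

\noindent{\rm(c)} Every conic structure with a curved adapted map is a model structure for a pair $(\cA,s)$, unique up to isomorphism.}

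\head{proof} (a) For a curved map we may take $\tau=\lambda$. Then (\ref{crit}) becomes
\begin{equation}
q'=\sigma\,\theta,\qquad dq=\rho\,\Xi+\sigma\,\Gamma\,\theta,\qquad\rho\,\sigma\ne0,
\label{pot}
\end{equation}
with a 1-form $\Gamma$. Substitute (\ref{dth}) into $d(q')=(dq)'$. The coefficients of $\theta''$, $\theta'$ and $\theta$ give in turn
\begin{equation}
\rho=\sigma Q,\quad \rho'=\sigma R;\qquad \Gamma=G;\qquad d\sigma=(\sigma G)'-\sigma\gamma_0.
\label{comp}
\end{equation}
So $Q\ne0$, and the structure determines all derivatives of $\log\sigma$. Now (\ref{pot}) determines $q$ up to $cq+q_0$.

(b) Write $da=-\Gamma(a)$, where $\Gamma$ has degree at most four in $\lambda$. By (\ref{model}), $\Gamma(D(\mu))$ differs from $-(N(\lambda)-N(\mu))/(\lambda-\mu)$ by a quadratic polynomial in $\lambda$. By (\ref{dq}),
\[
q'=\frac{\rho}{N}\,\theta,\qquad
dq-\Gamma q'=\rho\,\phi\left(\frac{\Gamma(\lambda)-\Gamma(a)}{\lambda-a}\right).
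\]
The quadratic polynomial does not contribute, since $\phi(1)=\phi(a)=0$. By the symmetry of second divided differences, the value of the last form on $D(\mu)$ is
\[
-\rho\,\phi\left(\frac{N(\lambda)\,r_\lambda-N(\mu)\,r_\mu}{\lambda-\mu}\right)=\rho\,\Xi(D(\mu)).
\]
Thus (\ref{pot}) holds with $\sigma=\rho/N$, and (\ref{comp}) gives the remaining claims.

(c) Consider a M\"obius change of the parameter with denominator $j(\lambda)$. It multiplies $\theta$ by $j^2$ and $D$ by $j$. By (\ref{ad}) and (\ref{pot}), it multiplies $\rho$, $\sigma$ and $Q=\rho/\sigma$ by $j$, $j^{-4}$ and $j^5$, up to functions of $z$. So we may assume that $\deg Q=5$ and, after rescaling $D$, that $Q$ is monic.

On $\lambda$-dependent forms on $Z$ put $\delta=d-G\wedge\partial_\lambda$. For a function $f$ we have $\delta^2f=-f'\,\delta G$. Applying $\delta$ to $\delta q=\rho\,\Xi$ and dividing by $\rho$ gives
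\[
-\frac{\delta G}{Q}\,\theta=\delta\log\rho\wedge\Xi+\delta\Xi.
\]
The components of $\delta\Xi$ in the basis $\theta,\theta',\theta''$ are polynomial in $\lambda$, because the determinant of this basis does not depend on $\lambda$. Hence $\delta G/Q$, $\delta\log\rho\wedge\omega'$ and $\delta\log\rho\wedge\omega$ are polynomial. Since $\omega\wedge\omega'$ is nonzero and independent of $\lambda$, the form $\delta\log\rho$ is polynomial. So is $\delta\log\sigma=G'-\gamma_0$, and therefore so is $\delta Q/Q$.

We have shown that $Q$ divides both $\delta Q$ and $\delta G$. Thus $\delta$ induces a flat connection in the bundle of algebras $\CC[\lambda]/(Q)$ over $Z$, and this connection obeys the Leibniz rule for the product. Parallel transport identifies all the fibres with one algebra $\cA$. The class of $\lambda$ becomes a generator $a(z)$, with $N=Q$ and $da=-G(a)$.

For a polynomial $f$ put
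\begin{equation}
s(f)=\frac1{2\pi i}\oint f\,\frac{R}{Q}\,d\lambda,
\label{s}
\end{equation}
where the contour encloses the roots of $Q$. Then $s(r_\lambda)=R/Q$, and $s(1)=1$ because $\deg(Q-\lambda R)\le4$. From $R/Q=(\log\rho)'$ we get the identity of rational functions $d(R/Q)=(\delta\log\rho+GR/Q)'$. If the class of $f$ is parallel, then $df\equiv Gf'$ modulo $Q$, so $d(fR/Q)$ differs from $(fGR/Q)'$ by a polynomial. Its contour integral vanishes. Hence $s$ is a constant form on $\cA$.

By (\ref{deg}), $da(D(\mu))\equiv N(\mu)r_\mu$ modulo $\langle1,a,a^2\rangle$. So $a(z)$ is transversal to the orbits, and by (b) the model built on it has the same $D,Q,R,G$ as the given structure. Write the quadratic polynomial of the model as $M(z)\,\theta$, with an invertible matrix $M$. Comparing (\ref{dth}) for the two structures shows that every $\theta(\lambda)$ is an eigenvector of $M^{-1}dM$. Hence $M^{-1}dM$ is scalar, and $M$ is a function times a constant matrix. The function is removed by rescaling $\theta$, and the matrix by a change of the basis $h_1,h_2,h_3$.

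Finally, a change of the parameter that keeps $\deg Q=5$ induces an isomorphism of the algebras $\CC[\lambda]/(Q)$. It multiplies $\rho$ by a factor that is regular and nonzero at the roots of $Q$. So it preserves (\ref{s}), which is the sum of the residues of $f\,(\log\rho)'d\lambda$ at these roots. Rescalings of $\theta$ and $D$ change neither the algebra nor $R/Q$. With (b), this proves uniqueness. \done

\head{lemma 5} {\it The fibres of a straight adapted map pass through one point or are parallel. Their direction is $\theta(\lambda_0)$ for a root $\lambda_0(z)$ of $Q$, and this root determines the map up to $p\mapsto cp+{\rm const}$. For a model structure every root occurs, and the fibres are the lines given by the last two equations of (\ref{II}).}

\head{proof} Let the fibres be $p=p_0(z)+\tau n(z)$, with $n=\theta(\lambda_0(z))$. Evaluate all polynomials at $\lambda_0$, and read congruences modulo $n$. By (\ref{dth}),
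\begin{equation}
dn\equiv(G+d\lambda_0)\,\theta'+R\,\Xi+Q\,\Xi'.
\label{dn}
\end{equation}
Condition (\ref{crit}) says that $dn\equiv\rho_1\Xi$ and $dp_0\equiv\rho_0\Xi$, with $\rho_0+\tau\rho_1\ne0$. The coefficient of $\theta''$ in (\ref{dn}) gives $Q=0$ and $\rho_1=R$.

If $\rho_1\ne0$, shift $\tau$ to make $\rho_0=0$. Then $dp_0=\gamma\,n$ for a 1-form $\gamma$. Differentiation gives $\gamma\wedge\Xi=0$, so $\gamma=0$. Thus the fibres are the lines with directions $n(z)$ through a fixed point.

If $\rho_1=0$ identically, the direction of $n$ is constant, and $\rho_0\Xi$ is a closed form with values in $\CC^3/\CC n$. If $f\rho_0\Xi$ is closed too, then $df\wedge\Xi=0$, so $f$ is constant. This proves the first two assertions.

In a model structure the roots of $Q=N$ are the eigenvalues of $a$. They correspond to the minimal ideals $\CC e$ by $ae=\lambda_0e$. The value of (\ref{res}) at $\lambda_0$ is an eigenvector, so it equals $c\,e$ with $c(z)\ne0$. Hence $n=-c\,\phi(e)$ and $R=c\,s(e)$. Multiplying $da=-G(a)$ by $e$ gives $d\lambda_0=-G$. For $m=(1,m_2,m_3)=\phi(e)/dh_1(e)$, Eq.~(\ref{dn}) now reads
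\begin{equation}
dm=-\frac{s(e)}{dh_1(e)}\,(\Xi-\Xi_1\,m),
\label{dm}
\end{equation}
where $\Xi_1$ is the first component of $\Xi$. If $s(e)\ne0$, the lines $\tau m$ satisfy (\ref{crit}). If $s(e)=0$, then $m$ is constant. Differentiating (\ref{dm}) along $s+\epsilon\dot s$ shows that $w=(0,w_2,w_3)$ satisfies $dw\equiv-\Xi/dh_1(e)$. So the lines $w+\tau m$ satisfy (\ref{crit}). \done

\head{proof of the theorem} By Lemma 3 we must list the pairs of adapted maps $\alpha,\beta$ with different kernels. The two coverings are linear exactly when the corresponding maps are straight.

If both maps are straight, Lemma 5 gives (\ref{I}). Conversely, the differential of a central or parallel projection changes along a fibre only by a scalar factor. So the conic of (\ref{I}) is constant on the curves $p={\rm const}$ and $q={\rm const}$.

Otherwise we may assume that $\beta$ is curved. By Lemma 4 the structure is a model, and $q=h(r_\lambda)$ up to equivalence. If $\alpha$ is straight, it is given by Lemma 5. Its kernel differs from that of $\beta$, because $Q(\lambda_0)=0\ne Q(\lambda)$. By Lemma 2, $m_j$ and $w_j$ take the same values at $r_\lambda$ and at $a(z)$. Renaming $r_\lambda$ as $a$ gives (\ref{II}).

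If $\alpha$ is curved, Lemma 4 gives $p=h(r_\nu)$ up to equivalence, and the kernels differ exactly when $\nu\ne\lambda$. Put $b=(\lambda-a)(\nu-a)^{-1}$. Then
\[
b=1+(\lambda-\nu)\,r_\nu,\qquad b^{-1}=1+(\nu-\lambda)\,r_\lambda,
\]
so $p=h(b)$ and $q=h(b^{-1})$. As $z,\lambda,\nu$ vary, the multiples of $b$ fill an open set of generators. This gives (\ref{III}). By Lemma 4(a), another path of continuation gives an equivalent system.

Conversely, every system (\ref{II}) or (\ref{III}) arises in this way from a transversal surface $a(z)$. It is therefore a B\"acklund transformation by Lemmas 3, 4(b) and 5.

An equivalence changes the conic structure only by a constant linear map of $\CC^3$, which does not affect $Q$ and $R$. So $(\cA,s)$ is an invariant by Lemma 4(c), and the root $\lambda_0$ singles out $\CC e$. These data determine (\ref{II}) and (\ref{III}) up to equivalence and continuation, since the generators and the invertible generators form connected sets. \done

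\head{proof of corollary 1} Let $\beta$ send $h(a)$ to the M\"obius orbit of $a$. Then (\ref{III}) reads $\beta(\nabla u)=\beta(\nabla v)$. The description of $g$ follows from (\ref{model}) and Lemmas 2 and 3.

To list the pairs $(\cA,s)$, write $\cA=\bigoplus_i\CC[\zeta]/(\zeta^{n_i})$ with $\sum n_i=5$. On the $i$-th summand, $s(f)$ is the residue at $\zeta=0$ of $f$ times a differential with a pole of order at most $n_i$. Let $s_i$ be the residue of this differential. If the order of the pole is $k_i+1\ge2$, a change of the coordinate brings the differential to the standard form $(\zeta^{-k_i-1}+s_i\zeta^{-1})\,d\zeta$. Otherwise $s(f)=s_if(0)$, and we put $k_i=0$. So the unordered list of triples
\[
(n_i,k_i,s_i),\qquad 0\le k_i<n_i,\qquad \sum n_i=5,\qquad \sum s_i=1,
\]
is a complete invariant. The partitions $5$, $41$, $32$, $311$, $221$, $2111$, $11111$ admit $5,4,6,3,3,2,1$ choices of the $k_i$, which makes 24 families. The $s_i$ are their parameters. \done

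The four-parameter family has $\cA=\CC^5$. Here (\ref{EPD}) is the Euler--Poisson--Darboux system, which is satisfied by the integrals $\int\prod_j(\zeta-a_j)^{-s_j}d\zeta$ over Pochhammer contours. For a simple member take $s=(s_1,1-s_1,0,0,0)$, and let $f$ be a nonconstant solution of $df/d\xi=f^{s_1}(1-f)$. Then $h$ is given by $f(h_j)=(a_{j+2}-a_1)/(a_{j+2}-a_2)$, and inversion multiplies these three ratios by $a_2/a_1$. So (\ref{III}) becomes
\[
\frac{f(v_x)}{f(u_x)}=\frac{f(v_y)}{f(u_y)}=\frac{f(v_t)}{f(u_t)}.
\]
With $(f_1,f_2,f_3)=(f(u_x),f(u_y),f(u_t))$, this is an auto-B\"acklund transformation for
\[
\fl
f_1^{1-s_1}(f_2-f_3)\,u_{yt}+f_2^{1-s_1}(f_3-f_1)\,u_{tx}+f_3^{1-s_1}(f_1-f_2)\,u_{xy}=0.
\]

We return to Eq.~(\ref{mm}). Solve (\ref{z}) for $u_y,u_t$ and put $\lambda=(\kappa+2)\,u_x^{\kappa+1}$. Then $\nabla u$ satisfies (\ref{pot}) with $\rho=u_x$, $\sigma=\rho'$, $\Gamma=0$ and
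\begin{eqnarray*}
\theta&=&\left(1,\;-\lambda-z_1,\;\lambda^2+(\kappa+2)\,z_1\lambda+z_2\right),\\
\omega&=&(\lambda+(\kappa+2)\,z_1)\,dz_1-dz_2.
\end{eqnarray*}
Hence $Q=(\kappa+1)\,\lambda$ and $R=1$. As a quintic, $Q$ has a simple root at $0$ and a fourfold root at $\infty$, while $(R/Q)\,d\lambda$ has only simple poles. So the transformation of \cite{MP10} has the invariants
\[
\left(1,\;0,\;\frac1{\kappa+1}\right),\qquad\left(4,\;0,\;\frac{\kappa}{\kappa+1}\right).
\]
The values $\kappa=-2$ and $\kappa=-3/2$, which are excluded in \cite{MP10}, correspond to the members $s_1=-1$ and $s_1=-2$ of the same family. The lemmas also show that the list of transformations in \cite{MP10,M10} is complete.

\head{corollary 2} {\it Let $\kappa\notin\{-2,-3/2,-1,0\}$. Up to $v\mapsto cv+l$ and analytic continuation, exactly three B\"acklund transformations (\ref{F}) have Eq.~(\ref{mm}) as the equation for $u$. With $z=z(\nabla u)$ from (\ref{z}), they are
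\begin{eqnarray*}
z(\nabla v)=z;\\
v_y=-z_1\,v_x,\qquad v_t=z_2\,v_x;\\
v_x=z_1,\qquad v_y=\hlf\,(\kappa+1)\,z_1^2-z_2.
\end{eqnarray*}}

\head{proof} For $\kappa\ne0$ the conic of Eq.~(\ref{mm}) determines $z_1$ and $z_2$. It is constant on the fibres of the map $\alpha$ of Lemma 3, so we may take $\alpha=z$, and this fixes the conic structure. Its quintic has two distinct roots. By Lemmas 4 and 5 there are one curved and two straight choices of $\beta$. The first system above gives the curved one. The other two satisfy (\ref{ad}) for $D(\mu)=\partial_{z_1}+(\mu+(\kappa+2)z_1)\,\partial_{z_2}$, with $\ell=\mu/v_x$ and $\ell=1$, so they belong to the roots $0$ and $\infty$. \done

\end{document}
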